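# Quasisymmetry and polynomial integrals of motion in the magnetic field of localized currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle in the vacuum magnetic field of a bounded system of stationary currents, such as the coils of a stellarator or the core of a planet. We prove that if the field is quasisymmetric on some open subset of the unbounded current-free region, then it is axisymmetric. This is a local form of the Garren–Boozer conjecture, in which neither a magnetic axis nor closed flux surfaces are assumed. Next, we determine all integrals of motion that are polynomial in the momenta, of any order. They are generated by the energy and, for an axisymmetric field, the canonical angular momentum. Both results follow from continuing the multipole expansion to complex points.

## 1. Introduction

The aim of this article is to decide whether the magnetic field of localized currents can have a hidden symmetry. We consider two kinds: a quasisymmetry of the guiding-centre motion, and an integral of the exact motion polynomial in the momenta.

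Let us recall that a quasisymmetry [1, 2] of a magnetic field $\vec B$ is a vector field $\vec u$ whose flow preserves $|\vec B|$, the magnetic flux 2-form and the 1-form dual to $\vec B$. For a weak quasisymmetry [3] the last requirement is replaced by $\nabla\cdot\vec u=0$. In both cases the flow preserves volume, and therefore

$$[\vec u,\vec B]=0,\qquad \vec u\cdot\nabla|\vec B|^2=0. \tag{1}$$

We shall use only (1). We call $\vec B$ *quasisymmetric on an open set* if (1) has a smooth solution there that is not identically zero.

Garren and Boozer [4] found that the equations of quasisymmetry, expanded about a magnetic axis, are overdetermined. This led to the conjecture that quasisymmetry can be exact on a single surface, but not throughout a volume unless the field is axisymmetric. For vacuum fields this picture is supported by perturbative results [5, 6, 7], although very precise approximate solutions exist [8]. The conjecture was recently proved, with computer assistance, by Zhang [9] and Li [10] for magnetohydrostatic equilibria on a solid torus (see also [11]). These theorems assume quasisymmetry on a whole family of nested tori down to a closed magnetic axis, and the proofs rest on equations along that axis. They leave open whether a field can be quasisymmetric in a toroidal shell, on an open field-line configuration, or in a small ball.

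The second question is the magnetic counterpart of the problem solved by Bruns [12] for three gravitating bodies. It has mainly been studied for the dipole, i.e. the Størmer problem, which has invariant tori [13] but is not integrable [14, 15]. To our knowledge it has not been answered for a general multipole expansion.

We take a particle of unit mass and charge, with Hamiltonian and equations of motion

$$H=\tfrac12\,\vec v\cdot\vec v,\qquad \vec v=\vec p-\vec A,\qquad \dot{\vec x}=\vec v,\qquad \dot{\vec v}=\vec v\times\vec B .$$

Throughout, $\Omega\subset\mathbb R^3$ is a connected open set containing the exterior of a ball, and $\vec B$ is an *exterior field* on $\Omega$. By this we mean that $\vec B\not\equiv0$, that $\nabla\cdot\vec B=0$ and $\nabla\times\vec B=0$, that $\vec B\to0$ at infinity, and that the flux through large spheres vanishes. Any bounded system of coils and magnets produces such a field (or none) in the unbounded component of its complement. In a vacuum stellarator this component includes the confinement region.

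An exterior field is real analytic. For large $|\vec x|$ we have

$$\vec B=\nabla\phi,\qquad \phi=\sum_{k\ge l}\phi_k,\qquad \phi_k=\frac{P_k(\vec x)}{t^{\,k+1/2}},\qquad t=\vec x\cdot\vec x, \tag{2}$$

where $P_k$ is a real harmonic polynomial, homogeneous of degree $k$, with $l\ge1$ and $P_l\neq0$. We put $n=2l+1$ and write $\vec x=(x,y,z)$. At complex points the dot denotes the bilinear product. We call $\vec B$ *axisymmetric* if it commutes with the generator $\vec\xi$ of the rotations about some line.

We show that no exterior field has a hidden symmetry of either kind. The precise statements are Theorem 1 in Section 4 and Theorem 2 in Section 6.

## 2. The conditions for quasisymmetry and for polynomial integrals

Let us define

$$\Phi_0=\vec B\cdot\vec B,\qquad \Phi_1=\vec B\cdot\nabla\Phi_0,\qquad \Phi_2=\vec B\cdot\nabla\Phi_1,\qquad T=\det(\nabla\Phi_0,\nabla\Phi_1,\nabla\Phi_2).$$

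A solution of (1) annihilates all three functions $\Phi_i$. Hence

$$T=0 \tag{3}$$

wherever $\vec u\ne0$. This is a variant, with no flux function in it, of the familiar triple product criterion [16].

Next, we expand an integral of motion as $F=\sum_{k\geq0} F_k$, with $F_k(\vec x,\vec v)$ homogeneous of degree $k$ in $\vec v$. The determining equations are

$$\mathcal Y F_k+\mathcal X F_{k-1}=0,\qquad \mathcal X=\vec v\cdot\nabla_{\vec x},\qquad \mathcal Y=(\vec v\times\vec B)\cdot\nabla_{\vec v}, \tag{4}$$

with $F_{-1}=0$. For this gauge covariant form see [17, 18], and [19] for second order integrals in three dimensions. We need two consequences of (4).

**The lowest orders.** The following computation holds for smooth real data and for holomorphic data. Where $\Phi_0\ne0$, the operator $\mathcal Y$ generates the rotations of $\vec v$ about $\vec b=\vec B/\sqrt{\Phi_0}$. It is therefore diagonalizable on polynomials, and its kernel is generated by $H$ and $\vec v\cdot\vec B$. Let $\langle\,\cdot\,\rangle$ be the projection onto the kernel along the image, i.e. the usual gyroaverage. It commutes with multiplication by elements of the kernel. With $v_\parallel=\vec v\cdot\vec b$ we have

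$$\langle \vec v\rangle=v_\parallel\vec b,\qquad \langle v_iv_j\rangle=v_\parallel^2\,b_ib_j+\left(H-\tfrac12v_\parallel^2\right)(\delta_{ij}-b_ib_j). \tag{5}$$

Equations (4) imply

$$\langle\mathcal XF_k\rangle=0 . \tag{6}$$

Write $F_1=\vec u\cdot\vec v$. Equation (4) with $k=1$ reads

$$\nabla F_0=\vec u\times\vec B. \tag{7}$$

Equation (6) with $k=1$ gives $b_ib_j\partial_iu_j=0$ and $\nabla\cdot\vec u=0$. The curl of (7) then yields $[\vec u,\vec B]=0$, and so

$$\vec u\cdot\nabla\Phi_0=2B_iB_j\partial_iu_j=0 .$$

Thus we recover the weak quasisymmetry conditions of [3]. *If $F_0$ is not constant, then $\vec u$ is a nonzero solution of (1).*

**Continuation.** Suppose that $F$ is a polynomial in $\vec v$ of degree $N$ with smooth coefficients. The operators $\vec v\cdot\nabla_{\vec x}$ and $\vec x\cdot\nabla_{\vec v}$ generate a representation of $\mathfrak{sl}_2$. Hence $\mathcal X$ is a bijection from polynomials of bidegree $(k+1,k)$ in $(\vec x,\vec v)$ to those of bidegree $(k,k+1)$.

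Apply this to Taylor polynomials at an arbitrary point. It shows that the $\vec x$-derivatives of order $k+1$ of the coefficients of $F_k$ are constant linear combinations of the derivatives of order $k$ of the coefficients of $\mathcal XF_k=-\mathcal YF_{k+1}$. Starting from $F_{N+1}=0$ and descending, we obtain the following. *The coefficients of $F$ are analytic, and they continue holomorphically along every path in $\mathbb C^3$ along which $\vec B$ does.*

## 3. Quasisymmetry of a single multipole

Let us first take $\phi=\phi_l$ and write $P=P_l$. Condition (3) is then an algebraic identity, and we expand it at the complex cone $t=0$.

The polynomial $t$ is irreducible and divides no nonzero harmonic polynomial. In this section $O(t^j)$ stands for $t^j$ times a rational function whose denominator is not divisible by $t$. We put

$$h=\frac{\nabla P\cdot\nabla P}{P^2},\qquad \varepsilon=th,\qquad V=t\,\nabla P\cdot\nabla-nP\,\vec x\cdot\nabla .$$

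Then

$$\vec B\cdot\nabla=t^{-l-3/2}\,V,\qquad \Phi_0=P^2t^{-2l-2}(n+\varepsilon).$$

Euler's identity gives

$$Vt=-2(l+1)Pt,\qquad VP=P^2(\varepsilon-nl),\qquad V\varepsilon=2lP\varepsilon+O(t^2),$$

where the last formula uses that $h$ is homogeneous of degree $-2$. In particular $V$ preserves the order in $t$. By induction we find

$$\Phi_i=C_i\,P^{\,i+2}\,t^{\beta_i}\left(1+c_i\varepsilon+O(t^2)\right),\qquad \beta_i=-2l-2-i\left(l+\tfrac32\right). \tag{8}$$

Here $C_0=n$, $c_0=1/n$ and

$$C_{i+1}=w_iC_i,\qquad c_{i+1}=c_i+\frac{i+2+2lc_i}{w_i},\qquad w_i=-nl(i+2)-2(l+1)\beta_i .$$

Explicitly, $w_0=6l+4$ and $w_1=10l+7$. Consequently

$$c_1=\frac3{3l+2},\qquad c_1-c_0=\frac{3l+1}{n(3l+2)},\qquad c_2-c_1=\frac{15l+6}{(3l+2)(10l+7)},$$

and

$$c:=c_0-2c_1+c_2=-\frac{4l+1}{n(3l+2)(10l+7)}\neq0 .$$

The exponents in (8) are in arithmetic progression, so that $\Phi_0\Phi_2/\Phi_1^2$ is a nonzero constant times $1+c\,th+O(t^2)$.

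Near a generic point of the cone we use the coordinates $(\zeta,z,t)$, where $\zeta=x+\mathrm iy$. We expand differential forms in the basis $d\zeta,\,dz,\,dt/t$, in which the differential of an $O(t^j)$ function is again $O(t^j)$. Since $2\beta_1-3\beta_0=-1$, we get

$$d\log\Phi_0\wedge d\log\Phi_1=-\frac{dP}{P}\wedge\frac{dt}{t}+O(t), \tag{9}$$

$$d\log\Phi_0\wedge d\log\Phi_1\wedge d\log\Phi_2=-c\,t\,\frac{dP}{P}\wedge\frac{dt}t\wedge dh+O(t^2).$$

Therefore (3) forces the restrictions of $P$ and $h$ to the cone to satisfy

$$dP\wedge dh=0. \tag{10}$$

To solve (10), notice that in our coordinates

$$\Delta=\partial_z^2+(4\zeta\partial_\zeta+4z\partial_z+6)\,\partial_t+4t\,\partial_t^2,$$

$$\nabla P\cdot\nabla P=(\partial_zP)^2+4\,\partial_tP\,(\zeta\partial_\zeta P+z\partial_zP)+4t(\partial_tP)^2 .$$

On the cone, $P$ and $\partial_tP$ are homogeneous in $(\zeta,z)$ of degrees $l$ and $l-2$. So $\Delta P=0$ gives $\partial_tP=-\partial_z^2P/(4l-2)$ there. Writing locally $P|_{t=0}=\big(\zeta\,q(z/\zeta)\big)^l$, we obtain

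$$h|_{t=0}=\frac{(\partial_zP)^2}{P^2}-\frac{2l}{2l-1}\,\frac{\partial_z^2P}{P}=\frac{l^2}{2l-1}\;\frac{q'^2-2qq''}{(\zeta q)^2}.$$

Condition (10) becomes $(q'^2-2qq'')'=-2qq'''=0$. Hence $q$ is a polynomial of degree at most two.

On the cone $z^2/\zeta=-(x-\mathrm iy)$, so $\zeta\,q(z/\zeta)$ is the restriction of a complex linear form $\vec a\cdot\vec x$. It follows that $P\equiv(\vec a\cdot\vec x)^l \pmod t$. Because $P$ is real, $\vec a\cdot\vec x$ and its conjugate form have a constant ratio on the cone. Hence $\vec a$ is a multiple of a real vector. The derivative of $P$ along the rotations about that vector is harmonic and divisible by $t$, so it vanishes.

Thus *a single multipole that satisfies (3) is axisymmetric about a line through the origin.*

We also record a consequence of (9), which was derived without assuming (3). Since the leading term of $d\Phi_0\wedge d\Phi_1$ at infinity comes from $\phi_l$, every exterior field satisfies

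$$d\Phi_0\wedge d\Phi_1\not\equiv0 . \tag{11}$$

## 4. Quasisymmetry of the full multipole series

Let us now assume that an exterior field satisfies $T\equiv0$. The function $T=T[\phi]$ is a polynomial in the derivatives of $\phi$, homogeneous both in $\phi$ and in the number of derivatives. Its leading term at infinity is $T[\phi_l]$, which must vanish. By Section 3 we may assume that $\phi_l$ is invariant under the rotations about the $z$-axis. We denote the azimuthal angle by $\vartheta$.

Suppose that $\phi$ is not invariant. Let $\phi_k$, with $k=l+d$ and $d\ge1$, be its first term that is not. Let $\bar\phi$ be the average of $\phi$ over the rotations, and let $\chi\neq0$ be the term of order $k$ in $\phi-\bar\phi$.

We have $T[\bar\phi]=0$ by symmetry. The leading term of $T[\phi]-T[\bar\phi]$ is the linearization of $T$ at $\phi_l$ applied to $\chi$, so it vanishes. This linearization commutes with the rotations. It therefore annihilates each Fourier component of $\chi$, and these components have the form $e^{\mathrm im\vartheta}f(z,t)$ with $m\ne0$.

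**The linearized condition.** For the rest of this computation the $\Phi_i$ are those of $\phi_l$, and $\delta\Phi_i$ are their variations. The $\Phi_i$ depend only on $z$ and $t$, so by (9) we can write

$$d\log\Phi_2=\kappa_0\,d\log\Phi_0+\kappa_1\,d\log\Phi_1. \tag{12}$$

Define the linear differential operator

$$\mathcal L\chi=\frac{\delta\Phi_2}{\Phi_2}-\kappa_0\frac{\delta\Phi_0}{\Phi_0}-\kappa_1\frac{\delta\Phi_1}{\Phi_1}.$$

The variation of $d\log\Phi_0\wedge d\log\Phi_1\wedge d\log\Phi_2$ equals

$$(\partial_\vartheta\mathcal L\chi)\;d\log\Phi_0\wedge d\log\Phi_1\wedge d\vartheta .$$

The variations are computed from

$$\delta\Phi_0=2\nabla\phi_l\cdot\nabla\chi,\qquad \delta\Phi_{i+1}=\nabla\phi_l\cdot\nabla\,\delta\Phi_i+\nabla\chi\cdot\nabla\Phi_i . \tag{13}$$

No derivative with respect to $\vartheta$ enters (13), so $\mathcal L(e^{\mathrm im\vartheta}f)=e^{\mathrm im\vartheta}\mathcal Lf$. Each nonzero component of $\chi$ must therefore satisfy the same equation

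$$\mathcal Lf=0. \tag{14}$$

**The harmonics near the cone.** Put $\tau=t/z^2$. The multipole of order $k$ and azimuthal number $m$ is proportional to $e^{\mathrm im\vartheta}f_m$, where

$$f_m=z^kt^{-k-1/2}\sum_{j\ge0}s_j\tau^j .$$

The sum is $(1-\tau)^{|m|/2}$ times a polynomial in $\tau$. Equation (14) is thus algebraic, and we may expand it at $\tau=0$. The Laplace equation gives

$$2j(2k+1-2j)\,s_j=-(k-2j+2)(k-2j+1)\,s_{j-1}-m^2\sum_{i<j}s_i,\qquad j\geq1 .$$

Hence $s_0\ne0$, and we normalize $s_0=1$. Then $s_1$ and $s_2$ are polynomials in $m^2$ of degrees exactly one and two, respectively.

**The indicial polynomial.** The leading monomial of $\phi_l$ is a multiple of $z^lt^{-n/2}$. By (8), that of $\Phi_i$ is a multiple of $z^{l(i+2)}t^{\beta_i}$. Equation (12) then shows that $\kappa_0=-1+O(\tau)$ and $\kappa_1=2+O(\tau)$.

For two monomials we have

$$\nabla(z^at^\beta)\cdot\nabla(z^{a'}t^{\beta'})=z^{a+a'}t^{\beta+\beta'-1}\left(4\beta\beta'+2a\beta'+2a'\beta+aa'\tau\right).$$

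We call $4\beta\beta'+2a\beta'+2a'\beta$ the pairing of the two monomials. It is bilinear in their exponents.

Consider a function whose series starts at $\tau^j$. Up to a constant it can be written as $f=\phi_l\,\theta\,(1+O(\tau))$, with $\theta=z^{d-2j}t^{j-d}$. Put $s=d+2lj$. The pairings of the leading monomials are:

| | $\phi_l$ | $\Phi_i$ |
|---|---|---|
| $\phi_l$ | $n$ | $w_i$ |
| $\theta$ | $s$ | $(i+2)s+(2i+2)d$ |

From (13) we get $\delta\Phi_i/\Phi_i=\theta\,(\gamma_i+O(\tau))$, where

$$\gamma_0=2+\frac{2s}n,\qquad \gamma_{i+1}=\gamma_i+1+\frac{s\gamma_i+(i+2)s+(2i+2)d}{w_i}.$$

Hence $\mathcal Lf=\theta\,(I+O(\tau))$ with $I=\gamma_0-2\gamma_1+\gamma_2$. Using $w_0=3n+1$ and $w_1=5n+2$, we find

$$nw_0w_1\,I=(6sn+2s^2+4dn)\,w_0+(s-w_1)(4sn+2s^2+2dn),$$

that is,

$$nw_0w_1\,I=2\left(s^3-s^2+sn(d-n-1)+dn^2\right). \tag{15}$$

A solution of (14) can start at $\tau^j$ only if (15) vanishes. We distinguish two cases.

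- Let $d\ge2$. The series $f_m$ starts at $j=0$, where $s=d$. The right hand side of (15) equals $2d(d-1)(d+n)\neq0$. So this case cannot occur.

- Let $d=1$. The right hand side of (15) equals $2(s-1)(s^2-n^2)$, which vanishes only for $j=0$ and $j=1$.

  These two roots come from translations. Indeed, for a constant vector $\vec a$ the variation $\vec a\cdot\nabla\phi_l$ gives $\delta\Phi_i=\vec a\cdot\nabla\Phi_i$, and by (12) it is annihilated by $\mathcal L$. The functions $\partial_z\phi_l$ and $(\partial_x+\mathrm i\partial_y)\phi_l$ are nonzero multiples of $f_0$ and $e^{\mathrm i\vartheta}f_1$. So $\mathcal Lf_0=\mathcal Lf_1=0$.

  If $f_m$ also solves (14), then so does
  $$f_m-(1-m^2)f_0-m^2f_1=z^kt^{-k-1/2}\left(C\,m^2(m^2-1)\,\tau^2+O(\tau^3)\right),\qquad C\ne0 .$$
  Since $j=2$ is not a root, we must have $m=\pm1$. Consequently $\chi=\vec a\cdot\nabla\phi_l$ with a real vector $\vec a$ in the $xy$-plane.

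In the second case we replace $\phi(\vec x)$ by $\phi(\vec x-\vec a)$, i.e. we move the origin. This preserves $\phi_l$ and makes $\phi_{l+1}$ invariant. The first case then shows that all terms are invariant. Hence $[\vec\xi,\vec B]=0$ for large $|\vec x|$, and by analyticity on all of $\Omega$.

The analytic function $T$ vanishes identically as soon as it vanishes on a set of positive measure. Also, the rotation generator of an axisymmetric field solves (1). We have thus proved the following.

**Theorem 1.** *For an exterior field the following are equivalent:*

1. *$\vec B$ is quasisymmetric on some nonempty open subset of $\Omega$;*
2. *$T$ vanishes on a subset of $\Omega$ of positive measure;*
3. *$\vec B$ is axisymmetric.*

## 5. Complex zeros of the field strength

To treat polynomial integrals we need one more property of exterior fields. Let us call $\vec x_*\in\mathbb C^3$ a *crossing point* of a holomorphic vector field $\vec B$ if

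- $\vec B(\vec x_*)\neq0$ and $\Phi_0(\vec x_*)=0$, and
- $\Phi_0$ does not vanish identically on the complex field line through $\vec x_*$.

By Hurwitz's theorem, all nearby field lines also contain crossing points. For the same reason, crossing points persist under small holomorphic perturbations of the field. We shall find one by reducing the problem twice.

**Reduction to the leading multipole.** A homogeneous polynomial of degree $k$ is bounded on the complex unit ball by $C^k$ times its maximum on the real unit sphere, with $C$ an absolute constant. Take any compact path in the connected set $\{t\ne0\}\subset\mathbb C^3$ that starts at a real point. For large $R$, the series (2) converges near the path dilated by $R$. Moreover $R^{l+2}\vec B(R\vec x)\to\nabla\phi_l(\vec x)$ uniformly near the original path. So it suffices to find a crossing point of $\nabla\phi_l$ with $t\neq0$.

**Reduction to a single azimuthal number.** The polynomial $P=P_l$ vanishes on some generator of the cone. After a real rotation we may assume $P(1,\mathrm i,0)=0$. Since $P$ is real, it then has no components with azimuthal numbers $\pm l$. Let $m$ be the largest azimuthal number present, so that $0\le m\le l-1$.

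Consider the complex rotations $x\pm\mathrm iy\mapsto\Lambda^{\pm1}(x\pm\mathrm iy)$. They preserve $t$ and the notion of a crossing point. As $\Lambda\to\infty$, the rotated polynomial divided by $\Lambda^{m}$ tends to its component with number $m$. We may therefore assume that on the sphere $t=1$

$$P=\zeta^mf(z),$$

where $f$ is the $m$-th derivative of the Legendre polynomial of degree $l$. It has degree $l-m\ge1$, and its roots are simple and lie in $(-1,1)$.

**The remaining computation.** On $t=1$ we find

$$\Phi_0=\zeta^{2m}\omega(z),\qquad \vec B\cdot\nabla\big(z/\sqrt t\big)=\zeta^m g(z),$$

where

$$g=(1-z^2)f'-mzf,\qquad \omega=\left((l+1)^2-m^2\right)f^2+(1-z^2)f'^2-2mzff' .$$

The polynomial $\omega$ has degree $2(l-m)$, since its leading coefficient is $n$ times that of $f^2$. It satisfies

$$(1-z^2)\,\omega=g^2+\left((l+1)^2(1-z^2)-m^2\right)f^2. \tag{16}$$

Suppose that $\omega(z_0)=0$ and $g(z_0)\ne0$. Then $z/\sqrt t$ is not constant along the field line through the point $t=1$, $\zeta=1$, $z=z_0$. By homogeneity of $\Phi_0$, this point is a crossing point.

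Assume, on the contrary, that every root $z_0$ of $\omega$ is a root of $g$. Then $f(z_0)\neq0$, because $f$ and $g$ have no common root. So (16) gives $1-z_0^2=m^2/(l+1)^2$, and in particular $z_0$ is real.

- If $m=0$, then $z_0=\pm1$. But $\omega(\pm1)=(l+1)^2f(\pm1)^2\ne0$, a contradiction.
- If $m>0$, then $z_0\ne0,\pm1$, and (16) shows that $z_0$ is a simple root of $\omega$. Hence $\omega$ has degree at most two, so $m=l-1$ and $f$ is proportional to $z$. Then $\omega$ is proportional to $1+nz^2$, which has no real roots. This is again a contradiction.

Thus *every exterior field can be continued holomorphically, along some path, to a crossing point.*

## 6. Polynomial integrals of arbitrary order

Let $\vec x_*$ be the crossing point just found. Around it we choose a polydisc $\mathcal V$ in flow-box coordinates $(\sigma,y_1,y_2)$, in which $\vec B=\partial_\sigma$. We take it small enough, and thin enough in $y_1,y_2$, that two conditions hold:

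- every disc $y_1,y_2=\mathrm{const}$ contains a zero of $\Phi_0$;
- for some constant vector $\vec v_0$ with $\vec v_0\cdot\vec v_0=0$, the function $\vec v_0\cdot\vec B$ has no zeros in $\mathcal V$.

Let $\mathcal I$ be the algebra of formal power series in $\vec v$ that satisfy (4) and whose coefficients are holomorphic on $\mathcal V$.

We claim that

$$F\in\mathcal I,\quad F_0=0\quad\Longrightarrow\quad F=HF'\ \text{ with } F'\in\mathcal I. \tag{17}$$

Suppose that some term of $F$ is not divisible by $H$, and let $F_k$ be the first such term. Then $k\ge1$. The operators $\mathcal X$, $\mathcal Y$ and $\langle\,\cdot\,\rangle$ all commute with multiplication by $H$, so we may compute modulo $H$.

By (4) we have $\mathcal YF_k\equiv0$. Where $\Phi_0\ne0$, this means

$$F_k\equiv\alpha(\vec x)\,(\vec v\cdot\vec B)^k,\qquad \alpha\not\equiv0 .$$

Setting $\vec v=\vec v_0$ shows that $\alpha$ is holomorphic on the whole of $\mathcal V$. From (5) and $\nabla\cdot\vec B=0$ we get

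$$\langle v_iv_j\rangle\,\partial_iB_j\equiv\frac34\,(\vec v\cdot\vec B)^2\,\frac{\Phi_1}{\Phi_0^2}.$$

Condition (6) therefore becomes

$$0\equiv\langle\mathcal XF_k\rangle\equiv\frac{(\vec v\cdot\vec B)^{k+1}}{\Phi_0}\left(\vec B\cdot\nabla\alpha+\frac{3k}4\,\alpha\,\frac{\Phi_1}{\Phi_0}\right).$$

Hence the holomorphic function $\alpha^4\Phi_0^{3k}$ is constant along the field lines in $\mathcal V$. It vanishes somewhere on each of them, so $\alpha\equiv0$. This contradiction shows that $F=HF'$. The quotient $F'$ satisfies (4), and (17) is proved.

Now let $F$ be an integral on a ball $U\subset\Omega$, polynomial of degree $N$ in $\vec v$. By Section 2 we can continue it first through $\Omega$ to large $|\vec x|$, and then along the path of Section 5. In this way it becomes an element of $\mathcal I$. There are two possibilities.

- **The field is not axisymmetric.** Then $T\not\equiv0$ by Theorem 1, and this remains true after continuation. By Section 2, every element of $\mathcal I$ has a constant term $F_0$ independent of $\vec x$. Subtracting it, applying (17) and repeating, we find that $F$ is a polynomial in $H$.

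- **The field is axisymmetric.** Then $\vec\xi\times\vec B=\nabla\psi$ locally, and the canonical angular momentum
  $$J=\vec\xi\cdot\vec v+\psi$$
  is an integral. We continue $\psi$ along the same path as $F$.

  The function $\psi$ is constant along field lines. It is not constant, because $\vec\xi\cdot\nabla\Phi_0=0$ while $\Phi_1\not\equiv0$ by (11). After moving $\vec x_*$ to a nearby field line and shrinking $\mathcal V$, we may take $y_1=\psi$.

  For any element of $\mathcal I$, the vector field $\vec u$ in (7) annihilates $\Phi_0$ and $\Phi_1$, and so does $\vec\xi$. By (11) these two vector fields are parallel. Then (7) gives $dF_0\wedge d\psi=0$, i.e. $F_0=a_0(\psi)$ with $a_0$ holomorphic.

  The Taylor series of $a_0(J)$ in $\vec v$ belongs to $\mathcal I$. Subtracting it, applying (17) and repeating, we obtain the formal identity
  $$F=\sum_{k\geq0}H^ka_k(J)=\sum_{k,i\geq0}\frac{a_k^{(i)}(\psi)}{i!}\,H^k(\vec\xi\cdot\vec v)^i .$$
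  The polynomials $H^k(\vec\xi\cdot\vec v)^i$ are linearly independent. Hence $a_k^{(i)}=0$ whenever $2k+i>N$, and $F$ is a polynomial in $H$ and $J$.

In both cases the resulting identity continues back to $U$. We have arrived at our second result.

**Theorem 2.** *Let $\vec B$ be an exterior field and $U\subset\Omega$ a ball. Let $F$ be an integral of motion on $U\times\mathbb R^3$ that is polynomial in the momenta, with smooth coefficients. If $\vec B$ is not axisymmetric, then $F$ is a polynomial in $H$. If $\vec B$ is axisymmetric, then $F$ is a polynomial in $H$ and $J$.*

## 7. Conclusions

In Section 2 we reduced quasisymmetry to the scalar condition (3), which is analytic and so can be carried from any open set out to infinity. For the field of a bounded system of currents, in the unbounded current-free region, we have established the following.

1. Unless the field is axisymmetric, it is not quasisymmetric on any open set, in either the strong or the weak sense. If (1) holds only along a surface, with $\vec u\neq0$ and $\vec B$ tangent to it, then (3) holds on that surface. So all such surfaces lie in a closed analytic subset of measure zero. In particular, no set of coils produces an exactly quasisymmetric, non-axisymmetric shell in this region.

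2. Unless the field is axisymmetric, every smooth integral defined near $U\times\{\vec v=0\}$, with $U$ a ball, is constant on $\vec v=0$. This follows from Section 2 and Theorem 1. It applies in particular to smooth stationary solutions of the Vlasov equation in the given field.

3. The polynomial integrals of all orders are generated by $H$, together with $J$ in the axisymmetric case. No exterior field is Liouville integrable by polynomial integrals, even locally.

The hypotheses cannot simply be omitted. Vacuum fields with translational or helical symmetry are quasisymmetric, but they are not exterior fields. The monopole, which has nonzero flux, admits three first order integrals [19]. The fields $\vec B=G(\vec x/|\vec x|)\,\vec x/|\vec x|^3$, which carry currents unless $G$ is constant, conserve $|\vec x\times\vec v|^2$ for every function $G$ on the sphere.

Our results complement those of [9, 10]. Those papers allow plasma currents and pressure but need a closed magnetic axis. Here the field is a vacuum field with localized sources, and nothing is assumed about its field lines. We have not treated local vacuum fields that cannot be continued to infinity, nor real analytic integrals that are constant on $\vec v=0$ and not polynomial in the momenta.
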